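\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H^2}
\newcommand{\DD}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}

\title{A short proof of the asymptotic stability of small energy harmonic maps between hyperbolic planes under the wave map equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Li, Ma and Zhao: a wave map $\R\times\HH\to\HH$ which starts close to a small energy harmonic map $Q$ is global and converges uniformly to $Q$. Neither the heat flow nor resolvent estimates are used. A time independent M\"obius change of the unknown gives one explicit semilinear wave equation, which is controlled by energy conservation, one Morawetz identity and the Strichartz estimates for the free wave equation. The pointwise assumptions on $dQ$ in the original theorem are not needed.
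\end{abstract}

\tableofcontents

\section{Introduction}

Wave maps from $\R\times M$ to $N$, for Riemannian manifolds $(M,h)$ and $(N,g)$, are the formal critical points of the action
\[
\int_{\R\times M}\big(-|\partial_tu|_g^2+h^{jk}\langle\partial_ju,\partial_ku\rangle_g\big)\,dt\,{\rm dvol}_h .
\]
Here both $M$ and $N$ are the hyperbolic plane $\HH$. We realize the target as the unit disk $\DD$ with the metric $4|dz|^2/(1-|z|^2)^2$, so that the Euler--Lagrange equation reads
\begin{equation}\label{wm}
\Box u+\frac{2\bar u}{1-|u|^2}\,du\cdot du=0 .
\end{equation}
In this formula $\Box=-\partial_t^2+\Delta$, and $a\cdot b=-a_0b_0+h^{jk}a_jb_k$ is the complex bilinear pairing of one-forms on $\R\times\HH$.

On $\R^{1+2}$ the theory is well developed. We mention only Christodoulou, Tahvildar-Zadeh \cite{CT} for radial maps, Tataru \cite{Tat} and Tao \cite{Tao1} for small critical data, and Krieger, Schlag \cite{KS} and Sterbenz, Tataru \cite{ST} for large data.

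On the hyperbolic plane there are nonconstant harmonic maps of arbitrarily small energy, and each of them is a static solution of \eqref{wm}. Lawrie, Oh, Shahshahani \cite{LOS1} proved that the equivariant ones are asymptotically stable in the equivariant class. They also formulated a soliton resolution conjecture without symmetry, see \cite[Conjecture 1.1]{LMZ}. Li, Ma, Zhao \cite{LMZ} proved asymptotic stability without symmetry for small harmonic maps, and Li \cite{Li2} extended this to large ones with exponentially decaying energy density. Both proofs construct Tao's caloric gauge \cite{Tao2} from the harmonic map heat flow, and both rely on the estimates for magnetic wave equations in \cite{Li1}. We know of no earlier proof that avoids these tools.

Our purpose is to prove the theorem of \cite{LMZ} directly, in the following form. The spaces $\mathbf H^k\times\mathbf H^{k-1}$ are those of \cite{LMZ} and are recalled in Section 2.1.

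\begin{theorem}\label{main}
There are an absolute constant $\mu_1>0$ and, for each $R_0>0$, a constant $\mu_2=\mu_2(R_0)>0$ with the following property. Let $Q:\HH\to\HH$ be a harmonic map with image in the geodesic ball of radius $R_0$ about the origin, and let $(u_0,u_1)\in\mathbf H^3\times\mathbf H^2$. If
\[
\|dQ\|_{L^2}<\mu_1,\qquad \|(u_0,u_1)-(Q,0)\|_{\mathbf H^2\times\mathbf H^1}<\mu_2,
\]
then \eqref{wm} has a unique global solution $(u,\partial_tu)\in C(\R;\mathbf H^3\times\mathbf H^2)$ with data $(u_0,u_1)$, and
\[
\lim_{t\to\infty}\ \sup_{x\in\HH}d_{\HH}\big(u(t,x),Q(x)\big)=0 .
\]
\end{theorem}

\begin{remark}
Theorem \ref{main} contains \cite[Theorem 1.1]{LMZ}. That theorem assumes in addition that $\nabla dQ,\nabla^2dQ\in L^2$, and that $e^{\varrho r}dQ$, $\nabla dQ$, $\nabla^2dQ$ are small in $L^\infty$ for some $\varrho>0$, where $r$ is the distance to the origin. In particular our constants do not depend on a decay rate $\varrho$. We do use the smallness of the energy, so the large energy theorem of \cite{Li2} is not reproved.
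\end{remark}

The proof has three ingredients. The first is the choice of the unknown. At each point $x$ we apply to $u(t,x)$ an isometry of the target which sends $Q(x)$ to $0$. The result $v$ solves a wave equation whose quadratic terms all carry a factor $dQ$. The remaining freedom is a rotation. We fix it by the Coulomb condition, which makes the first order coefficient of the linear part quadratic in $dQ$.

The second ingredient is a local energy norm taken uniformly over all unit balls. Multiplication by $dQ$ maps it to $L^2_{t,x}$ as soon as $Q$ has finite energy. This replaces the exponential weights of \cite{LMZ}.

The third ingredient is to estimate the local energy norm $K$ and a Strichartz norm $S$ together. Let $\mu=\|dQ\|_{L^2}$. For a solution of the linearized equation with data of size $\varepsilon$, the multiplier $\tanh r\,\partial_r+\frac12$ and the free Strichartz estimate give, respectively,
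\[
K\lesssim\varepsilon+\mu K+S,\qquad S\lesssim\varepsilon+\mu^2K .
\]
These two inequalities bound $K$ and $S$, and H\"older's inequality then handles the nonlinearity.

Each of these devices has precedents. Coordinates on the target adapted to a background wave map appear in Sideris \cite{Si} and Abbrescia, Chen \cite{AC}. The Coulomb frame along $Q$ serves as the limit of the caloric gauge in \cite{Li2,LLOS}. Pairing uniformly local norms with summable coefficients goes back to Kenig, Ponce, Vega \cite{KPV}, and the passage from local decay to Strichartz estimates is familiar from Rodnianski, Schlag \cite{RS}. Morawetz multipliers on hyperbolic spaces are used in \cite{IS,LOS2}. Closest to our third ingredient is Li's work \cite{Li3} on Schr\"odinger maps in the caloric gauge, where Strichartz norms control the lower order terms of a Morawetz estimate. Dai, Wang \cite{DW} combine local energy and Strichartz estimates for small solutions of semilinear Klein--Gordon equations on asymptotically hyperbolic manifolds of dimension at least three.

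Apart from standard Sobolev and elliptic theory, we quote only the estimates of Anker, Pierfelice \cite{AP} for the free wave equation. Section 2 recalls them and sets up the norms. Section 3 constructs the frame, and Section 4 derives the equation for $v$. Section 5 contains the linear estimate and the bootstrap, and Section 6 concludes the proof. Section 7 is a supplementary check of one endpoint case of the quoted estimates.

We write $a\lesssim b$ for $a\le Cb$, and $a\simeq b$ if also $b\lesssim a$. Such constants never depend on $Q$, $R_0$ or the time interval.

\section{Preliminaries}

\subsection{Global coordinates and function spaces}

As in \cite{LMZ}, the components $(u^1,u^2)$ of a map into $\HH$ refer to the global chart
\[
(y_1,y_2)\mapsto\big(\cosh y_2+\tfrac12e^{-y_2}y_1^2,\ \sinh y_2+\tfrac12e^{-y_2}y_1^2,\ e^{-y_2}y_1\big)
\]
of the hyperboloid model. The space $\mathbf H^k\times\mathbf H^{k-1}$ consists of the data for which
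\[
\|(u_0,u_1)-(Q,0)\|_{\mathbf H^k\times\mathbf H^{k-1}}=\sum_{j=1}^2\big(\|u_0^j-Q^j\|_{H^k}+\|u_1^j\|_{H^{k-1}}\big)<\infty .
\]
For a complex function $f(t,x)$ we put $f[t]=(f(t),f_t(t))$ and $\cH^k=H^k\times H^{k-1}$. With $\nabla$ the spatial covariant derivative, we define the pointwise quantities
\[
|f|_1=|f|+|\nabla f|+|f_t|,\qquad |f|_2=|f|_1+|\nabla^2f|+|\nabla f_t| .
\]

We use the following standard facts, see \cite{St} and \cite[Chapter 7]{Tr}. One has $-\Delta\ge\frac14$ on $L^2(\HH)$. For $1<b<\infty$ the space $H^{s,b}=(-\Delta)^{-s/2}L^b$ coincides with $(1-\Delta)^{-s/2}L^b$, and with $W^{s,b}$ when $s$ is a nonnegative integer. The Sobolev embeddings of $\R^2$ hold on $\HH$. In particular $H^2\subset L^\infty$, and
\begin{equation}\label{sob}
H^{s,6}\subset L^\infty,\qquad H^{1+s,6}\subset W^{1,\infty}\qquad(s>\tfrac13).
\end{equation}
For functions or tensors, and $k=1,2$,
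\begin{equation}\label{prod}
\|fg\|_{H^k}\lesssim\|f\|_{H^2}\|g\|_{H^k},\qquad
\|fg\|_{H^2}\lesssim\|f\|_{L^\infty}\|g\|_{H^2}+\|f\|_{H^2}\|g\|_{L^\infty}.
\end{equation}

\subsection{Uniformly local norms}

Fix a maximal $1$-separated set $\{x_\nu\}\subset\HH$. The balls $B_\nu=B(x_\nu,1)$ cover $\HH$, and the balls $3B_\nu=B(x_\nu,3)$ have bounded overlap. Balls of equal radius are isometric, so interior elliptic estimates on them are uniform in $\nu$. Space-time norms are taken over $[0,T]\times\HH$ unless stated otherwise. Define
\[
\|m\|_{\ell^b}=\Big(\sum_\nu\|m\|_{L^\infty(B_\nu)}^b\Big)^{1/b},\qquad
\|g\|_{LE}=\sup_\nu\|g\|_{L^2([0,T]\times B_\nu)} .
\]

\begin{lemma}\label{holder}
For $1\le b\le2$ and $m=m(x)$ we have $\|mg\|_{L^2_tL^b_x}\lesssim\|m\|_{\ell^b}\|g\|_{LE}$.
\end{lemma}

\begin{proof}
By H\"older's inequality on each ball,
\[
\|mg(t)\|_{L^b}^b\lesssim\sum_\nu\|m\|^b_{L^\infty(B_\nu)}\|g(t)\|^b_{L^2(B_\nu)} .
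\]
Now apply the triangle inequality in $L^{2/b}_t$.
\end{proof}

\subsection{Strichartz estimates for the free wave equation}

Call $(a,b)$ admissible if $2\le a<\infty$, $2<b<\infty$ and $\frac1a>\frac12(\frac12-\frac1b)$. Let $(a,b)$ and $(\tilde a,\tilde b)$ be admissible, and put $\sigma=\frac32(\frac12-\frac1b)$, $\tilde\sigma=\frac32(\frac12-\frac1{\tilde b})$. By \cite[Theorem 5.2 and Remark 5.5]{AP}, solutions of $f_{tt}-\Delta f=G$ on $[0,T]\times\HH$ satisfy
\begin{equation}\label{AP}
\|f\|_{L^a_tH^{1-\sigma,b}}+\|f_t\|_{L^a_tH^{-\sigma,b}}\lesssim\|f[0]\|_{\cH^1}+\|G\|_{L_t^{\tilde a'}H^{\tilde\sigma,\tilde b'}} .
\end{equation}
We need one exponent slightly below $2$, and we fix $p=\frac{15}8$ from now on.

\begin{lemma}\label{free}
If $f_{tt}-\Delta f=G$, then $\big\||f|_1\big\|_{L^2_tL^\infty_x}\lesssim\|f[0]\|_{\cH^2}+\|G\|_{L^2_tW^{1,p}}$.
\end{lemma}

\begin{proof}
Take $(a,b)=(2,6)$ and $(\tilde a,\tilde b)=(2,p')$, so that $\sigma=\frac12$ and $\tilde\sigma=\frac1{20}$. Applying \eqref{AP} to $(-\Delta)^{19/40}f$ gives
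\begin{equation}\label{AP2}
\|f\|_{L^2_tH^{1+s,6}}+\|f_t\|_{L^2_tH^{s,6}}\lesssim\|f[0]\|_{\cH^2}+\|G\|_{L^2_tW^{1,p}}
\end{equation}
with $s=\frac9{20}>\frac13$. The lemma follows from \eqref{sob}.
\end{proof}

\section{Coulomb frame along the harmonic map}

Let $Q:\HH\to\DD$ be harmonic, with $\mu:=\|dQ\|_{L^2}\le1$. A real function $\theta$ on $\HH$ determines a unit vector field $\xi=\frac12(1-|Q|^2)e^{i\theta}$ along $Q$. Define one-forms $q$ and $A$ by $dQ=2q\,\xi$ and $\nabla\xi=iA\,\xi$, where $\nabla\xi=d\xi+\frac{2\bar Q\,dQ}{1-|Q|^2}\xi$ is the pullback connection. Explicitly,
\begin{equation}\label{qA}
q=\frac{e^{-i\theta}dQ}{1-|Q|^2},\qquad A=d\theta+A^Q,\qquad A^Q=\frac{2\,{\rm Im}(\bar Q\,dQ)}{1-|Q|^2}.
\end{equation}
The form $dA=dA^Q$ is the pullback of the area form of the target. Thus $dA=\beta\,{\rm dvol}_h$, where $\beta$ is the Jacobian of $Q$, and $|\beta|\lesssim|dQ|^2=4|q|^2$.

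\begin{lemma}\label{frame}
There is a smooth $\theta$ such that ${\rm div}\,A=0$ and
\begin{equation}\label{coef}
\|\nabla^kq\|_{\ell^2}\lesssim\mu,\qquad\|\nabla^kA\|_{\ell^p}\lesssim\mu^2\qquad(k=0,1,2).
\end{equation}
\end{lemma}

\begin{proof}
Put $\eta_\nu=\|dQ\|_{L^2(3B_\nu)}\le1$, so that $\sum\eta_\nu^2\lesssim\mu^2$. We first check that
\begin{equation}\label{int}
|dQ|+|\nabla dQ|+|\nabla^2dQ|\lesssim\eta_\nu\quad\text{on }2B_\nu .
\end{equation}
The target is negatively curved, so Bochner's formula gives $\Delta|dQ|^2\ge-2|dQ|^2$. The mean value inequality for subsolutions then yields $|dQ|\lesssim\eta_\nu$ on $\frac52B_\nu$. Since \eqref{int} is invariant under isometries of the target, we may assume $Q(x_\nu)=0$. Then $Q(\frac52B_\nu)$ lies in a fixed compact subset of $\DD$, and $\|Q\|_{C^1(\frac52B_\nu)}\lesssim\eta_\nu$. Interior $W^{2,4}$ and Schauder estimates for $\Delta Q=-2\bar Q(1-|Q|^2)^{-1}dQ\cdot dQ$ give $\|Q\|_{C^3(2B_\nu)}\lesssim\eta_\nu$. This proves \eqref{int}.

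It follows that $\|\beta\|_{C^2(2B_\nu)}\lesssim\eta_\nu^2$, and hence
\[
\|\beta\|_{L^p}\lesssim\Big(\sum\eta_\nu^{2p}\Big)^{1/p}\le\sum\eta_\nu^2\lesssim\mu^2 .
\]
As $\Delta$ is invertible on $L^p$, we can solve $\Delta\phi=\beta$ with $\|\phi\|_{L^p}\lesssim\mu^2$. The form $*d\phi$ is divergence free and has the same exterior derivative as $A^Q$. Since $\HH$ is simply connected, we can choose $\theta$ so that $A=*d\phi$. Interior estimates give
\[
\|A\|_{C^2(B_\nu)}\lesssim\|\phi\|_{L^p(2B_\nu)}+\eta_\nu^2,
\]
and summing the $p$-th powers proves the bound for $A$. Finally, $2|(\nabla+iA)^kq|=|\nabla^kdQ|$. So the bound for $q$ follows from \eqref{int} and the boundedness of $A$ and $\nabla A$.
\end{proof}

We fix this $\theta$. We regard $q$ and $A$ as time independent forms on $\R\times\HH$ with no $dt$ component, and write $D_0=\partial_t$, $D_j=\nabla_j+iA_j$.

\section{Derivation of the master equation}

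\subsection{The change of unknown}

Define $v:[0,T]\times\HH\to\DD$ by
\begin{equation}\label{mob}
u=\frac{Q+e^{i\theta}v}{1+\bar Qe^{i\theta}v}.
\end{equation}
In other words $u(t,x)=g_x(v(t,x))$, where $g_x$ is the orientation preserving isometry of $\DD$ that sends $0$ to $Q(x)$ and the unit vector $\frac12\in T_0\DD$ to $\xi(x)$. In particular,
\begin{equation}\label{dist}
d_{\HH}(u,Q)=2\,{\rm artanh}\,|v| .
\end{equation}

\begin{lemma}\label{masterlem}
The map $u$ solves \eqref{wm} if and only if
\begin{equation}\label{master}
v_{tt}+Lv=\cN(v),
\end{equation}
where, with $Y=Dv-\bar qv^2$,
\begin{align}
Lv&=-D^jD_jv+Vv,\qquad Vv=2|q|^2v-2(q\cdot q)\bar v,\nonumber\\
\cN(v)&=-2v\,\bar q\cdot(Dv+Y)+\frac{2\bar v}{1-|v|^2}\big(Y\cdot Y+2q\cdot Y+|v|^2q\cdot q\big).\label{N}
\end{align}
\end{lemma}

\begin{proof}
With $z=e^{i\theta}v$, differentiation of \eqref{mob} gives
\[
du=\frac{(1-|Q|^2)\,dz+z(\bar Q\,dQ-Q\,d\bar Q)+dQ-z^2d\bar Q}{(1+\bar Qz)^2}=\gamma P,
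\]
where $\gamma=(1-|Q|^2)e^{i\theta}(1+\bar Qz)^{-2}$ and $P=q+Y$.

Fix $x_0\in\HH$. The quantities $v,q,A$ do not change if one orientation preserving isometry of $\DD$ is applied to $u$, $Q$ and $\xi$. We may therefore assume $Q(x_0)=0$ and $\theta(x_0)=0$. At the points $(t,x_0)$ we then have $u=v$, $\gamma=1$ and $d\gamma=iA-2v\bar q$. So \eqref{wm} at these points reads
\begin{equation}\label{P}
D^\alpha P_\alpha-2v\,\bar q\cdot P+\frac{2\bar v}{1-|v|^2}P\cdot P=0 .
\end{equation}
Since $x_0$ is arbitrary, \eqref{wm} and \eqref{P} are equivalent. For the solution $u=Q$, that is $v=0$, this gives $D^jq_j=0$. Hence
\[
D^\alpha P_\alpha=-v_{tt}+D^jD_jv-2v\,\bar q\cdot Dv .
\]
Inserting this and $P=q+Y$ into \eqref{P}, and separating the terms linear in $v$, gives \eqref{master}.
\end{proof}

The operator $L$ is real linear, and it is symmetric for the inner product $\int\langle f,g\rangle$, where $\langle f,g\rangle={\rm Re}(f\bar g)$. Since ${\rm div}\,A=0$,
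\[
L=-\Delta+W,\qquad Wf=-2iA\cdot df+|A|^2f+Vf .
\]
By \eqref{coef}, the function $m=|A|+|\nabla A|+|q|^2+|\nabla q|^2$ satisfies
\begin{equation}\label{W}
|Wf|\lesssim m\,(|f|+|\nabla f|),\qquad|\nabla Wf|\lesssim m|f|_2,\qquad\|m\|_{L^\infty}\le\|m\|_{\ell^p}\lesssim\mu^2 .
\end{equation}
Also $W:H^3\to H^2$ is bounded, because $q$ and $A$ are bounded in $C^2$.

Fix an absolute constant $\delta\in(0,1]$ such that $\||v|_2\|_{L^2_x}\le\delta$ implies $\|v\|_{L^\infty_x}\le\frac12$.

\begin{lemma}\label{nonlin}
At any time at which $\||v|_2\|_{L^2}\le\delta$, we have
\begin{align}
\|\cN(v)\|_{H^1}&\lesssim\big\||v|_1\big\|_{L^\infty}\big\|(|q|+|\nabla q|)|v|_2\big\|_{L^2}+\big\||v|_1\big\|_{L^\infty}^2\big\||v|_2\big\|_{L^2},\label{N1}\\
\|\cN(v)\|_{H^2}&\lesssim\big(1+\big\||v|_1\big\|_{L^\infty}^2\big)\|v[t]\|_{\cH^3}.\label{N2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{N}, $\cN(v)$ is a finite sum of contractions of the forms
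\[
c\,q\,Z_1Z_2,\qquad c\,\bar q\,Z_1Z_2,\qquad c\,Z_1Z_2Z_3 .
\]
Here each $Z_i$ is one of $v,v_t,\nabla v$ or their conjugates, and $c$ is a polynomial in $q,\bar q,A,v,\bar v$ and $(1-|v|^2)^{-1}$. The forms $q,A$ are bounded in $C^2$, and the functions $v$, $(1-|v|^2)^{-1}-1$ are bounded in $H^2$. By the first inequality in \eqref{prod}, multiplication by $c$ is therefore bounded on $H^1$ and $H^2$, and we may drop $c$. Then \eqref{N1} is the Leibniz rule, and \eqref{N2} follows from the second inequality in \eqref{prod}.
\end{proof}

\subsection{Equivalence of norms and local well-posedness}

\begin{lemma}\label{equiv}
Let the image of $Q$ lie in the ball of radius $R_0$ about the origin. Then $(u,u_t)\in C([0,T];\mathbf H^3\times\mathbf H^2)$ if and only if $v[\cdot]\in C([0,T];\cH^3)$ and $\sup|v|<1$. The same equivalence holds for data at a single time. Moreover,
\[
\|v[0]\|_{\cH^2}\le C(R_0)\,\|(u_0,u_1)-(Q,0)\|_{\mathbf H^2\times\mathbf H^1}
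\]
whenever the norm on the right is at most $1$.
\end{lemma}

\begin{proof}
Let $w=(u^1-Q^1,u^2-Q^2)$. By \eqref{mob}, $e^{i\theta}v=(u-Q)/(1-\bar Qu)$. Hence
\[
v=e^{-i\theta}\Phi(Q,w),\qquad v_t=e^{-i\theta}\partial_w\Phi(Q,w)\,w_t ,
\]
for a fixed smooth map $\Phi$ with $\Phi(z,0)=0$, and $(z,w)\mapsto(z,\Phi(z,w))$ is a diffeomorphism of $\DD\times\R^2$ onto $\DD\times\DD$. The map $Q$ takes values in a compact set determined by $R_0$. By \eqref{qA}, \eqref{coef} and \eqref{int}, the functions $Q$ and $e^{i\theta}$ are bounded in $C^3$ by $C(R_0)$. All the assertions now follow from the chain rule, applied to $\Phi$ and to its inverse, and from the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4\cap L^6$.
\end{proof}

\begin{lemma}\label{local}
If $v[0]\in\cH^3$ and $\|v(0)\|_{L^\infty}\le\frac12$, then \eqref{master} has a unique maximal solution $v[\cdot]\in C([0,T_*);\cH^3)$ with $|v|<1$. If
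\begin{equation}\label{crit}
\sup_{t<T_*}\big\||v|_2\big\|_{L^2_x}\le\delta\qquad\text{and}\qquad\int_0^{T_*}\big\||v|_1\big\|_{L^\infty_x}^2\,dt<\infty,
\end{equation}
then $T_*=\infty$.
\end{lemma}

\begin{proof}
The free wave group is bounded on $\cH^3$. Since $H^2$ is an algebra, the map $(v,v_t)\mapsto\cN(v)-Wv$ is Lipschitz into $H^2$ on every bounded subset of $\cH^3$ on which $|v|$ stays below a constant less than $1$. The contraction principle gives local existence and uniqueness. When $\|v(0)\|_{L^\infty}\le\frac12$, the time of existence depends only on $\|v[0]\|_{\cH^3}$.

Under \eqref{crit} we have $|v|\le\frac12$, and Duhamel's formula with \eqref{N2} gives
\[
\|v[t]\|_{\cH^3}\lesssim\|v[0]\|_{\cH^3}+\int_0^t\big(1+\big\||v|_1\big\|^2_{L^\infty_x}\big)\|v[s]\|_{\cH^3}\,ds .
\]
If $T_*$ were finite, Gronwall's inequality would bound $\|v[t]\|_{\cH^3}$ on $[0,T_*)$, and the solution would extend past $T_*$.
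\end{proof}

\section{Bootstrap for the master equation}

For $f[\cdot]\in C([0,T];\cH^3)$ define
\[
E(f)=\big\||f|_2\big\|_{L^\infty_tL^2_x},\qquad K(f)=\big\||f|_2\big\|_{LE},\qquad S(f)=\big\||f|_1\big\|_{L^2_tL^\infty_x},
\]
and $\|f\|_T=E(f)+K(f)+S(f)$. These quantities are finite and continuous in $T$.

\subsection{Estimates for the wave equation with magnetic potential}

\begin{proposition}\label{linear}
There is an absolute constant $\mu_1\in(0,1]$ such that the following holds for $\mu<\mu_1$. If $f[\cdot]\in C([0,T];\cH^3)$ solves $f_{tt}+Lf=G$ with $G\in C([0,T];H^2)$, then
\[
\|f\|_T\lesssim\|f[0]\|_{\cH^2}+\|G\|_{L^1_tH^1}.
\]
\end{proposition}

\begin{proof}
Since $W:H^3\to H^2$ is bounded and independent of time, the homogeneous equation generates a group on $\cH^3$. By Duhamel's formula and Minkowski's inequality, we may assume $G=0$. Write $\varepsilon=\|f[0]\|_{\cH^2}$, and write $E,K,S$ for the three norms of $f$. The function $\psi=f_t$ satisfies
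\[
\psi[\cdot]\in C([0,T];\cH^2),\qquad\psi_t=-Lf,\qquad\psi_{tt}+L\psi=0 .
\]
This regularity justifies the integrations by parts below.

\medskip\noindent\textbf{Step 1: energy.}
For small $\mu$, \eqref{W} and the spectral gap give $\int\langle Lg,g\rangle\simeq\|g\|_{H^1}^2$ and $\|Lg\|_{L^2}\simeq\|g\|_{H^2}$. So the conserved energy of $\psi$,
\[
\int|\psi_t|^2+\langle L\psi,\psi\rangle=\int|Lf|^2+\langle Lf_t,f_t\rangle,
\]
is comparable to $\|f[t]\|_{\cH^2}^2$. Hence
\begin{equation}\label{E}
E+\|\psi_t\|_{L^\infty_tL^2_x}\lesssim\varepsilon .
\end{equation}

\medskip\noindent\textbf{Step 2: local energy.}
Fix $\nu$ and let $r$ be the distance to $x_\nu$. Put $\omega=\cosh^{-2}r$ and $X=\nabla\log\cosh r=\tanh r\,\partial_r$. The field $X$ is smooth and bounded. The symmetric tensor $\nabla X$ has eigenvalue $\omega$ in the radial direction and $\tanh r\coth r=1$ in the angular direction. Thus
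\begin{equation}\label{X}
\nabla X\ge\omega h,\qquad{\rm div}\,X=1+\omega .
\end{equation}
Let $D_x\psi=(D_j\psi)_{j=1,2}$, and set
\[
\mathcal M\psi=X^kD_k\psi+\tfrac12\psi,\qquad I(t)=-\int\langle\psi_t,\mathcal M\psi\rangle .
\]
By the equation for $\psi$,
\[
I'=-\int\langle\psi_t,\mathcal M\psi_t\rangle-\int\langle D^jD_j\psi,\mathcal M\psi\rangle+\int\langle V\psi,\mathcal M\psi\rangle .
\]
Integrating by parts, and using ${\rm div}\,X-1=\omega$ and $[D_j,D_k]\psi=i(dA)_{jk}\psi$, we find
\begin{align*}
-\int\langle\psi_t,\mathcal M\psi_t\rangle&=\frac12\int\omega|\psi_t|^2,\\
-\int\langle D^jD_j\psi,\mathcal M\psi\rangle&=\int\nabla^jX^k\langle D_j\psi,D_k\psi\rangle-\frac12\int\omega|D_x\psi|^2\\
&\qquad+\int X^k\langle D^j\psi,i(dA)_{jk}\psi\rangle .
\end{align*}
Both $dA$ and $V$ are $O(|q|^2)$, and $|\psi|+|D_x\psi|\lesssim|f|_2$. So \eqref{X} gives
\[
I'\ge\frac12\int\omega\big(|\psi_t|^2+|D_x\psi|^2\big)-C\int|q|^2|f|_2^2 .
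\]
We integrate over $[0,T]$. By \eqref{E} we have $|I|\lesssim\varepsilon^2$. By Lemma \ref{holder} and \eqref{coef} we have $\||q||f|_2\|_{L^2_{t,x}}\lesssim\mu K$. Therefore, uniformly in $\nu$,
\begin{equation}\label{mor}
\big\||\psi_t|+|D_x\psi|\big\|_{L^2([0,T]\times2B_\nu)}\lesssim\varepsilon+\mu K .
\end{equation}
Now $\nabla f_t=D_x\psi-iAf_t$ and $\Delta f=\psi_t+Wf$. The interior $H^2$ estimate for $\Delta$ and \eqref{W} give, at each time,
\[
\big\||f|_2\big\|_{L^2(B_\nu)}\lesssim\big\||\psi_t|+|D_x\psi|\big\|_{L^2(2B_\nu)}+\big\||f|_1\big\|_{L^\infty}.
\]
Taking the $L^2_t$ norm and the supremum over $\nu$, we obtain from \eqref{mor}
\begin{equation}\label{K}
K\lesssim\varepsilon+\mu K+S .
\end{equation}

\medskip\noindent\textbf{Step 3: the Strichartz norm.}
Apply Lemma \ref{free} to $f_{tt}-\Delta f=-Wf$. By \eqref{W} and Lemma \ref{holder},
\begin{equation}\label{S}
S\lesssim\varepsilon+\big\|m|f|_2\big\|_{L^2_tL^p_x}\lesssim\varepsilon+\mu^2K .
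\end{equation}
Inserting \eqref{S} into \eqref{K} gives $K\lesssim\varepsilon+\mu K$. Since $K$ is finite, $K\lesssim\varepsilon$ for small $\mu$, and then $S\lesssim\varepsilon$ by \eqref{S}. Together with \eqref{E}, this proves the proposition.
\end{proof}

\subsection{Closing the bootstrap}

\begin{proposition}\label{global}
There is an absolute constant $\varepsilon_0>0$ with the following property. If $\mu<\mu_1$, $v[0]\in\cH^3$ and $\varepsilon:=\big\||v|_2(0)\big\|_{L^2}<\varepsilon_0$, then the solution of \eqref{master} exists for all $t\ge0$, and $\sup_T\|v\|_T\lesssim\varepsilon$.
\end{proposition}

\begin{proof}
We may assume $0<\varepsilon\le\delta$. Let $v$ be the maximal solution from Lemma \ref{local}. Suppose that $T<T_*$ and $\|v\|_T\le\delta$. Integrating \eqref{N1} in time, and using Lemma \ref{holder} with $b=2$ and \eqref{coef}, we get
\[
\|\cN(v)\|_{L^1_tH^1}\lesssim\mu\,S(v)K(v)+S(v)^2E(v)\lesssim\|v\|_T^2 .
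\]
By Proposition \ref{linear}, there is an absolute constant $C_1\ge1$ such that
\[
\|v\|_T\le C_1\varepsilon+C_1\|v\|_T^2\qquad\text{whenever }\|v\|_T\le\delta .
\]
Choose $\varepsilon_0$ so that $2C_1\varepsilon_0\le\min(\delta,\frac1{2C_1})$. Then $\|v\|_T$ cannot take the value $2C_1\varepsilon$. It is continuous in $T$ and equals $\varepsilon$ at $T=0$, so $\|v\|_T<2C_1\varepsilon$ for all $T<T_*$. Hence \eqref{crit} holds, and $T_*=\infty$.
\end{proof}

\section{Proof of Theorem 1.1}

Take $\mu_1$ from Proposition \ref{linear} and $\theta$ from Lemma \ref{frame}, and define $v[0]$ from $(u_0,u_1)$ by \eqref{mob}. If $\mu_2=\mu_2(R_0)$ is small, Lemma \ref{equiv} shows that $v[0]$ satisfies the assumptions of Proposition \ref{global}. Let $v$ be the resulting solution. By Lemmas \ref{masterlem}, \ref{equiv} and \ref{local}, formula \eqref{mob} defines the unique solution of \eqref{wm} in $C([0,\infty);\mathbf H^3\times\mathbf H^2)$ with the given data. Negative times follow by time reversal.

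For every $x$, the fundamental theorem of calculus gives
\[
|v(t,x)|^2\le\int_t^{t+1}\big(|v|^2+2|v||v_t|\big)(s,x)\,ds\le\int_t^\infty\big\||v|_1(s)\big\|^2_{L^\infty_x}\,ds .
\]
The right side does not depend on $x$. It tends to $0$ as $t\to\infty$, because $|v|_1\in L^2([0,\infty);L^\infty_x)$ by Proposition \ref{global}. In view of \eqref{dist}, this proves Theorem \ref{main}. \qed

\section{The endpoint case of the free estimate}

Lemma \ref{free} uses \eqref{AP} with $a=\tilde a=2$ and $b\ne\tilde b$. This case belongs to the statement in \cite{AP}, but it lies outside the range of the Christ--Kiselev lemma, the usual tool for decoupling the two pairs. We therefore show that Lemma \ref{free} also follows from the case $\tilde a>2$ and the dispersive estimate of \cite[Section 4]{AP},
\begin{equation}\label{disp}
\big\|e^{it\sqrt{-\Delta}}g\big\|_{H^{-3(\frac12-\frac1b),\,b}}\lesssim|t|^{-3/2}\|g\|_{L^{b'}}\qquad(|t|\ge1,\ 2<b<\infty).
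\end{equation}

It suffices to prove \eqref{AP2} for zero data and some $s>\frac13$. Extend $G$ by zero. Let $f^k$ be the solution with zero data and source $\mathbf 1_{[k,k+1]}G$, and put
\begin{align*}
g_k&=\|G\|_{L^2([k,k+1];W^{1,p})},\\
J_{nk}(s)&=\|f^k\|_{L^2([n,n+1];H^{1+s,6})}+\|f^k_t\|_{L^2([n,n+1];H^{s,6})}.
\end{align*}
Then $J_{nk}=0$ for $n<k$. Estimate \eqref{AP} with $\tilde a=4$, followed by H\"older's inequality on $[k,k+1]$, gives $J_{nk}(\frac9{20})\lesssim g_k$. For $n\ge k+2$, Duhamel's formula, \eqref{disp} with $b=p'=\frac{15}7$ and the embedding $H^{9/10,\,15/7}\subset H^{3/10,\,6}$ give $J_{nk}(\frac3{10})\lesssim(n-k)^{-3/2}g_k$. Interpolating in $s$ with weights $\frac14$ and $\frac34$, we obtain for all $n,k$
\[
J_{nk}(\tfrac{27}{80})\lesssim(1+|n-k|)^{-9/8}g_k .
\]
Young's inequality on $\ell^2(\mathbb Z)$ now yields \eqref{AP2} with $s=\frac{27}{80}>\frac13$, as required.

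\begin{thebibliography}{99}

\bibitem{AC} L. Abbrescia, Y. Chen, Global stability of some totally geodesic wave maps, arXiv:1907.07226.

\bibitem{AP} J.-P. Anker, V. Pierfelice, Wave and Klein--Gordon equations on hyperbolic spaces, Anal. PDE 7 (2014), 953--995.

\bibitem{CT} D. Christodoulou, A. S. Tahvildar-Zadeh, On the regularity of spherically symmetric wave maps, Comm. Pure Appl. Math. 46 (1993).

\bibitem{DW} W. Dai, C. Wang, Strichartz estimates for Klein--Gordon equations on asymptotically hyperbolic manifolds with applications, arXiv:2610.11827.

\bibitem{IS} A. Ionescu, G. Staffilani, Semilinear Schr\"odinger flows on hyperbolic spaces: scattering in $H^1$, Math. Ann. 345 (2009).

\bibitem{KPV} C. Kenig, G. Ponce, L. Vega, Small solutions to nonlinear Schr\"odinger equations, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 10 (1993).

\bibitem{KS} J. Krieger, W. Schlag, Concentration Compactness for Critical Wave Maps, European Mathematical Society, 2012.

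\bibitem{LLOS} A. Lawrie, J. L\"uhrmann, S.-J. Oh, S. Shahshahani, Asymptotic stability of harmonic maps on the hyperbolic plane under the Schr\"odinger maps evolution, arXiv:1909.06899.

\bibitem{LOS1} A. Lawrie, S.-J. Oh, S. Shahshahani, Stability of stationary equivariant wave maps from the hyperbolic plane, arXiv:1402.5981.

\bibitem{LOS2} A. Lawrie, S.-J. Oh, S. Shahshahani, Profile decompositions for wave equations on hyperbolic space with applications, arXiv:1410.5847.

\bibitem{Li1} Z. Li, Endpoint Strichartz estimates for magnetic wave equations on two dimensional hyperbolic spaces, arXiv:1708.04143.

\bibitem{Li2} Z. Li, Asymptotic stability of large energy harmonic maps under the wave map from 2D hyperbolic spaces to 2D hyperbolic spaces, arXiv:1707.01362.

\bibitem{Li3} Z. Li, On global dynamics of Schr\"odinger map flows on hyperbolic planes near harmonic maps, arXiv:2008.06707.

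\bibitem{LMZ} Z. Li, X. Ma, L. Zhao, Asymptotic stability of harmonic maps between 2D hyperbolic spaces under the wave map equation. II. Small energy case, arXiv:1703.05207.

\bibitem{RS} I. Rodnianski, W. Schlag, Time decay for solutions of Schr\"odinger equations with rough and time-dependent potentials, Invent. Math. 155 (2004).

\bibitem{Si} T. Sideris, Global existence of harmonic maps in Minkowski space, Comm. Pure Appl. Math. 42 (1989).

\bibitem{ST} J. Sterbenz, D. Tataru, Regularity of wave-maps in dimension $2+1$, Comm. Math. Phys. 298 (2010).

\bibitem{St} R. Strichartz, Analysis of the Laplacian on the complete Riemannian manifold, J. Funct. Anal. 52 (1983).

\bibitem{Tao1} T. Tao, Global regularity of wave maps II. Small energy in two dimensions, Comm. Math. Phys. 224 (2001).

\bibitem{Tao2} T. Tao, Geometric renormalization of large energy wave maps, Journ\'ees \'Equations aux D\'eriv\'ees Partielles (2004).

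\bibitem{Tat} D. Tataru, On global existence and scattering for the wave maps equation, Amer. J. Math. 123 (2001).

\bibitem{Tr} H. Triebel, Theory of Function Spaces II, Birkh\"auser, 1992.

\end{thebibliography}

\end{document}
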